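\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Charm fragmentation into $J/\psi$ and $J/\psi\,c\bar c$ production\\
to all orders in the quark velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The relative motion of the bound quarks in $c\to J/\psi\,c$ and in
$e^+e^-\to J/\psi\,c\bar c$ is treated exactly, in the colour-singlet channel at
order $\alpha_s^2$. These corrections were known through $v^4$ for the fragmentation
function and through $v^2$ for the cross section. The fragmentation function is
obtained to all orders in $v$ as a single integral of elementary functions, and in
closed form at both ends of the spectrum. Its expansion reproduces the known terms
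and gives the $v^6$ term. The series in $v^2$ is proved to converge for $v^2<1$, and
the series in $v^2/(1+v^2)$ for every physical velocity. At finite energy the
all-order amplitude contains only four logarithms. Consequences for the string model
of fragmentation and for $\psi'$ production are discussed.
\end{abstract}

Charmonium is small enough for its production to start as a hard process, but not so
small that the motion of its quarks can be ignored. If $\bq$ is the quark momentum in
the meson rest frame, then $v^2=\bq^2/m_c^2$ is about $0.2$ for $J/\psi$ and $0.7$ for
$\psi'$. Nonrelativistic QCD (NRQCD)~\cite{BBL} takes this motion into account by an
expansion in $v^2$, of which usually only one or two terms are known.

The question of its size became pressing when Belle found a large cross section for
$e^+e^-\to J/\psi\,c\bar c$ at $\sqrt s=10.6$~GeV. The measured prompt value is
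$0.74\pm0.08^{+0.09}_{-0.08}$~pb~\cite{Belle}. Kaidalov~\cite{Kaidalov} argued that
states of this radius can be formed by nonperturbative fragmentation. In the Quark
Gluon Strings model (QGSM) he obtained
\begin{equation}\label{qgsm}
D_c^\psi(z)=0.05\,z^2(1-z)^3 ,
\end{equation}
and, with an estimated threshold factor, a cross section of $1.2$~pb with a 50\%
uncertainty.

The QCD calculation has since advanced in two directions. Radiative corrections to the
cross section are known at next-to-leading order~\cite{NLO} and, approximately, at
next-to-next-to-leading order~\cite{NNLO}. The latter gives $0.324$~pb for direct
production at $m_c=1.5$~GeV, and an estimated $0.59$~pb at $m_c=1.4$~GeV with
feed-down. Relativistic corrections to the cross section are known at order
$v^2$~\cite{HFC,Jiang}. The fragmentation function was found at lowest order in
refs.~\cite{LO}, at the next order in $\alpha_s$ in ref.~\cite{Zheng}, at order $v^2$
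by Sang, Yang and Chen~\cite{Sang}, and at order $v^4$ by Cui, Li, Xu and
Liu~\cite{Cui}. The last paper is the closest to the present one. Quark motion has also
been modelled with a Gaussian wave function~\cite{Nobary}. Sums to all orders in $v$
exist for other processes, among them $e^+e^-\to J/\psi\,\eta_c$~\cite{BLY} and gluon
fragmentation into ${}^1S_0$ states~\cite{CuiG}. I know of none for the two processes
considered here.

In this paper both are summed to all orders. I use the method of
refs.~\cite{BP,BLY}, in which the on-shell amplitude is averaged over the direction of
$\bq$ without being expanded. The main step is identity~(\ref{key}) below, which makes
this average simple in both processes. The calculation is of order $\alpha_s^2$ and
concerns the colour-singlet ${}^3S_1$ pair. The coefficient of $|\bq|^{2k}$ in the result
is the sum of the NRQCD short-distance coefficients of the $S$-wave operators with $2k$
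derivatives, the quantity computed for $k=2$ in ref.~\cite{Cui}. Colour-octet and
$D$-wave operators, and independent operators containing gluon fields, are not
included.

Let us begin with the kinematics. The bound quark and antiquark have momenta $P/2+q$
and $P/2-q$. In their rest frame $P=(2E,\mathbf 0)$, $q=(0,\bq)$ and
$E^2=m_c^2+\bq^2$. Unless $E$ is shown, I use units with $E=1$. Then
\begin{equation}
|\bq|=\beta,\qquad \beta^2=\frac{v^2}{1+v^2},\qquad m=\frac{m_c}{E}=\sqrt{1-\beta^2}.
\end{equation}
Take the triplet state with real polarization vector $\mathbf e$. Multiplying out the
spinors in the Dirac representation, one finds that the product of the antiquark and
quark spinors is $\Pi/\sqrt2$, where
\begin{gather}
\Pi=-\bq\cdot\mathbf e-i(\bq\times\mathbf e)\cdot\boldsymbol\gamma\,\gamma_5
-\mathbf V\cdot\boldsymbol\gamma+\gamma^0\,\mathbf W\cdot\boldsymbol\gamma ,\label{Pi}\\
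V_i=e_i-Q_{ij}e_j,\qquad W_i=m e_i+Q_{ij}e_j,\qquad Q_{ij}=\frac{q_iq_j}{1+m}.\nonumber
\end{gather}
This is the projector of ref.~\cite{BP}, written in the rest frame. The $S$ wave is the
average $\av{\dots}$ over the direction of $\bq$. To pass to the meson, the squared
amplitude is multiplied by $|R|^2/(4\pi E)$, where $R$ is the radial wave function at
the origin. This is the convention of refs.~\cite{Sang,Cui}.

Let $p$ be the momentum of the open $c$ quark. The gluon that creates it together with
the bound antiquark has momentum $l=p+P/2-q$. Define
\begin{equation}\label{A}
\omega=\frac1{1+p_0},\qquad A=\frac{\omega\,l^2}{2}=a+\mathbf r\cdot\bq,\qquad
a=1-\beta^2\omega,\qquad \mathbf r=\omega\,\mathbf p .
\end{equation}
Then $r^2=1-2\omega+\beta^2\omega^2$ and $a^2-\beta^2r^2=m^2$. Write
$\av f_A=\av{f/A}$. Integration with the polar axis along $\mathbf r$ gives
\begin{gather}
\av1_A=f_0=\frac1{\beta r}\artanh\frac{\beta r}{a},\qquad
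\av{q_i}_A=-f_1r_i,\qquad f_1=\frac{af_0-1}{r^2},\nonumber\\
\av{q_iq_j}_A=\frac{\beta^2f_0-af_1}{2}\,\delta_{ij}
+\frac{3af_1-\beta^2f_0}{2r^2}\,r_ir_j .\label{single}
\end{gather}

Every diagram below has at most one other denominator that depends on $\bq$, and it has
the form $K\cdot l$ with a fixed four-vector $K$. For two linear functions
$X=X_0+\mathbf X\cdot\bq$ and $Y=Y_0+\mathbf Y\cdot\bq$, positive on the sphere, put
$(X,Y)=X_0Y_0-\beta^2\,\mathbf X\cdot\mathbf Y$. Since $\av{X^{-2}}=1/(X,X)$, one Feynman
parameter gives the standard formula
\[
\Big\langle\frac1{XY}\Big\rangle=\frac1{\sqrt G}\artanh\frac{\sqrt G}{(X,Y)},\qquad
G=(X,Y)^2-(X,X)(Y,Y).
\]
For $X=A$ and $Y=K\cdot l=K\cdot p+K_0+\mathbf K\cdot\bq$ we have
\begin{gather*}
(X,X)=m^2,\qquad (X,Y)=K\cdot p+m^2K_0,\\
(Y,Y)=(K\cdot p)^2+2K_0\,K\cdot p+m^2K_0^2+\beta^2K^2 .
\end{gather*}
All terms containing $K_0$ cancel in $G$, and
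\begin{equation}\label{key}
\Big\langle\frac1{A\;K\cdot l}\Big\rangle
=\frac1{\beta N}\artanh\frac{\beta N}{K\cdot p+m^2K_0},\qquad
N^2=(K\cdot p)^2-m^2K^2 .
\end{equation}
Thus at fixed $K$ and $K\cdot p$ the average does not depend on the energy of the open
quark.

Let us apply this to fragmentation. I use the Collins--Soper definition~\cite{CS} in the
light-cone gauge with $n=(1,0,0,1)$, where a single diagram contributes. The colour
factor is $C_F^2/N_c=16/27$ and the phase space is $z\,dp_0/(32\pi^2)$. Hence
\begin{gather}
D_c^\psi(z)=\frac{2\alpha_s^2|R|^2z}{27\pi}\int dp_0\sum|T|^2,\label{D0}\\
T=\frac{\bar u(p)}{\sqrt2}\Big\langle\frac1{l^2}\Big[\frac\omega4\,
\gamma^\nu\Pi\gamma_\nu(\slashed P+\slashed p+m)-\frac{\slashed n\,\Pi}{n\cdot l}\Big]
\Big\rangle\chi,\qquad \sum\chi\bar\chi=\slashed n .\nonumber
\end{gather}
Of the two gauge terms in the gluon propagator, one vanishes by current conservation.
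The other cancels the quark propagator and gives the second term of $T$.

Choose $\mathbf p_\perp$ along axis 1 and introduce
\begin{gather}
x=\frac z{2-z},\qquad h=\frac1x,\qquad \kappa=n\cdot p=h-1,\qquad g=1-\beta^2x^2,\nonumber\\
t=\frac1{g+x^2p_\perp^2},\qquad \rho=xtp_\perp=\sqrt{t(1-gt)},\qquad 0<t\le 1/g .
\end{gather}
In these variables
\begin{equation}
\omega=2x(1-x)t,\qquad \mathbf r=\big(2(1-x)\rho,\;0,\;1-2(1-x)t\big),\qquad
B\equiv x\,n\cdot l=1+xq_3 .
\end{equation}
Write $\av f_{AB}=\av{f/(AB)}$. Equation~(\ref{key}) with $K=n$ gives
\begin{equation}\label{j0}
\av1_{AB}=\frac{\artanh\beta-\artanh\beta x}{\beta(1-x)} ,
\end{equation}
independently of $p_\perp$. The other averages follow from $xq_3=B-1$,
$r_1q_1=A-a-r_3q_3$ and $\bq^2=\beta^2$:
\begin{align}
x\av{q_3f}_{AB}&=\av f_A-\av f_{AB}\qquad(f=1,\,q_1,\,q_3),\nonumber\\
r_1\av{q_1}_{AB}&=\frac{\artanh\beta x}{\beta x}-a\av1_{AB}-r_3\av{q_3}_{AB},\nonumber\\
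r_1\av{q_1^2}_{AB}&=-a\av{q_1}_{AB}-r_3\av{q_1q_3}_{AB},\nonumber\\
\av{q_2^2}_{AB}&=\beta^2\av1_{AB}-\av{q_1^2}_{AB}-\av{q_3^2}_{AB}.\label{double}
\end{align}
Averages odd in $q_2$ vanish.

It remains to do the spin algebra. From eq.~(\ref{Pi}) and $\slashed n\chi=0$,
\begin{align*}
\gamma^\nu\Pi\gamma_\nu&=-4\,\bq\cdot\mathbf e
-2i(\bq\times\mathbf e)\cdot\boldsymbol\gamma\gamma_5+2\,\mathbf V\cdot\boldsymbol\gamma,\\
\slashed n\,\Pi\chi&=2\big[-V_3-i(\bq\times\mathbf e)_3\gamma_5
+W_1\gamma^1+W_2\gamma^2\big]\chi .
\end{align*}
Put $j=i\sigma_2$, so that $j^2=-1$, and let $w=m-jp_\perp$, $\bar w=m+jp_\perp$. With
their two-component factors removed, the light-front spinors are
\begin{gather*}
\sqrt{2\kappa}\,\bar u(p)=\big(\kappa+w,\;(\kappa-w)\sigma_3\big),\qquad
\chi=\binom1{\sigma_3},\\
(\slashed P+\slashed p+m)\chi=\binom{\kappa+2+\bar w}{-\sigma_3(\kappa+2-\bar w)} .
\end{gather*}
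The $2\times2$ matrices $\sqrt{2\kappa}\,\bar u\,\Gamma(\slashed P+\slashed p+m)\chi$ for
the required $\Gamma$ are therefore
\begin{align*}
1&\to4(mh-jp_\perp),&&\\
\gamma^1&\to4j(m-jhp_\perp),&\gamma^1\gamma_5&\to4hw\sigma_1,\\
\gamma^2&\to-4w\,i\sigma_1,&\gamma^2\gamma_5&\to4(mh-jp_\perp)\sigma_2,\\
\gamma^3&\to-2(h^2-1-m^2-p_\perp^2),&\gamma^3\gamma_5&\to2(h^2-1+w^2)\sigma_3 .
\end{align*}
The gauge term is
\[
\sqrt{2\kappa}\,\bar u\,\slashed n\,\Pi\chi
=4\kappa\big[-V_3-i(\bq\times\mathbf e)_3\sigma_3-jW_1+i\sigma_1W_2\big].
\]
For $\mathbf e$ along the axes 3, 1 and 2, the matrix $2T/(\omega\sqrt\kappa)$ now equals
$F_1+jF_2$, $F_3+jF_4$ and $(-F_5+jF_6)\,i\sigma_1$, respectively. With
$\zeta=1-2t(1-x^2)$, the six real amplitudes are
\begin{align}
F_1&=\av{\zeta(1-Q_{33})-2\rho Q_{13}-4mxtq_3+2x\rho q_1}_A+2x\av{1-Q_{33}}_{AB},\nonumber\\
F_2&=2x\av{2\rho q_3+mtq_1-mxtQ_{13}}_A+2x\av{Q_{13}}_{AB},\nonumber\\
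F_3&=\av{2\rho(1-Q_{11})-\zeta Q_{13}-4mxtq_1-2x\rho q_3}_A-2x\av{Q_{13}}_{AB},\nonumber\\
F_4&=2x\av{2\rho q_1-mtq_3+mxt(1-Q_{11})}_A+2x\av{m+Q_{11}}_{AB},\nonumber\\
F_5&=2xm\av{\rho q_1-tq_3+xt(1-Q_{22})}_A+2x\av{m+Q_{22}}_{AB},\nonumber\\
F_6&=\av{(1-2gt)q_1-2\rho q_3+2x\rho(1-Q_{22})}_A+2x\av{q_1}_{AB}.\label{F}
\end{align}
Every average here is given by eqs.~(\ref{single}), (\ref{j0}) and (\ref{double}).
Substituting $\sum|T|^2=\frac12\kappa\omega^2\sum F_i^2$ and
$\omega^2|dp_0|=2x(1-x)\,dt$ in eq.~(\ref{D0}), we obtain the main result:
\begin{equation}\label{main}
\boxed{\;D_c^\psi(z)=\frac{8\alpha_s^2|R|^2}{27\pi E^3}\,\frac{z(1-z)^2}{(2-z)^2}\,
\Phi(x,\beta),\qquad \Phi=\int_0^{1/g}dt\,\sum_{i=1}^6F_i^2 .\;}
\end{equation}
It holds for all $0\le\beta<1$. The terms $F_1^2+F_2^2$ describe a longitudinal meson
and the other four a transverse one. The integrand is the distribution in transverse
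momentum.

Regge arguments fix the string model function~(\ref{qgsm}) at the ends of the spectrum,
and there the integral can be done exactly. Let $L=\beta^{-1}\artanh\beta$. At $x=0$ we
have $a=r=1$ and $\mathbf r=(2\rho,0,\zeta)$. Only $F_1$ and $F_3$ survive, and
$(F_3,0,F_1)=\mathbf r\,\av{1-r_iQ_{ij}r_j}_A$. This gives
\begin{equation}\label{end0}
\Phi(0,\beta)=\Big(\frac{1+mL}{1+m}\Big)^2 .
\end{equation}
At $x=1$ we have $A=B=1+q_3$ and $g=m^2$. The averages are then one-dimensional, and
\begin{gather*}
F_1=a_0+mb_0t,\qquad F_2=-b_0\rho,\qquad F_4=F_5=a_1+mb_1t,\qquad F_3=F_6=b_1\rho,\\
a_0=\frac{2/m-1+(4+m)L}{1+m},\qquad b_0=4(L-1),\\
a_1=\frac2m+\frac{2(L-1)}{1+m},\qquad b_1=4L-2-\frac{1-m^2L}{1+m}.
\end{gather*}
Using $\rho^2+m^2t^2=t$, we find
\begin{equation}\label{end1}
\Phi(1,\beta)=\frac{m^2a_0^2+(ma_0+b_0)^2}{2m^4}+\frac{m^2a_1^2+(ma_1+b_1)^2}{m^4}.
\end{equation}
Both limits are finite and positive. Hence $D_c^\psi\propto z$ as $z\to0$ and
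$D_c^\psi\propto(1-z)^2$ as $z\to1$ at every velocity. Quark motion of this kind does
not produce the powers in eq.~(\ref{qgsm}).

Let us now show that the velocity expansion converges. Put $y=gt\in[0,1]$. For real
$\beta$, replace the direction of $\bq$ by a unit vector $\boldsymbol\nu$ through the
aberration formulas
\[
q_{1,2}=\frac{\beta\sqrt g\,\nu_{1,2}}{1-\beta x\nu_3},\qquad
q_3=\frac{\beta(\nu_3-\beta x)}{1-\beta x\nu_3},\qquad
d\Omega_q=\frac{g\,d\Omega_\nu}{(1-\beta x\nu_3)^2}.
\]
Substitution gives
\begin{equation}
A=\frac{1-\beta^2x+\beta(1-x)\,\boldsymbol\nu\cdot\mathbf d}{1-\beta x\nu_3},\qquad
B=\frac g{1-\beta x\nu_3},
\end{equation}
where $\mathbf d=(2\sqrt{y(1-y)},\,0,\,1-2y)$ is a unit vector independent of $\beta$.
The numerator of $A$ is a concave real polynomial in $\beta$ of degree at most two. It
equals 1 at $\beta=0$ and is nonnegative at $\beta=\pm1$. Its zeros are therefore real
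and satisfy $|\beta|\ge1$.

Cut the complex $\beta$ plane along these two real rays. In the cut plane $A$, $B$ and
$1-\beta x\nu_3$ do not vanish, while $m$ and $\sqrt g$ are analytic with positive real
parts. So the integrands in eq.~(\ref{F}) are analytic in $\beta$ and jointly continuous
in $\beta,x,y,\boldsymbol\nu$, and the last three variables range over a compact set.
Also $\Phi$ is even in $\beta$, because changing the sign of $\beta$ only reverses the
direction over which we average. It follows that $\Phi$ is analytic in $\beta^2$ outside
$[1,\infty)$, and bounded on compact subsets uniformly in $x$.

Therefore \emph{the series in $\beta^2$ converges for every physical velocity,
uniformly in $z$}. In the variable $v^2$ the cut is $(-\infty,-1]$, so \emph{the usual
NRQCD series converges for $|v^2|<1$}. This radius cannot be increased for
$D_c^\psi/z$ on the whole interval. Indeed, by eq.~(\ref{end0}) its value at $z=0$ is
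proportional to $(1+v^{-1}\arsinh v)^2/[\gamma(1+\gamma)^2]$ with
$\gamma=\sqrt{1+v^2}$, which diverges at $v^2=-1$.

Any fixed order now requires only polynomial algebra. Through $\beta^6$,
\begin{align*}
f_0&=1+\frac{\beta^2}3(1+\omega)+\frac{\beta^4}{15}(3+3\omega+2\omega^2)
+\frac{\beta^6}{35}(5+5\omega+4\omega^2+2\omega^3),\\
-\frac{\av{q_1}_{AB}}{r_1}&=\frac{\beta^2}3+\frac{\beta^4}{15}(3+2x+x^2+2\omega)\\
&\quad+\frac{\beta^6}{105}\big[15+12x+9x^2+6x^3+3x^4+\omega(12+6x+2x^2)+6\omega^2\big].
\end{align*}
One has $f_1=\partial_\omega f_0$, and the coefficient of $r_ir_j$ in
eq.~(\ref{single}) is $\frac12\partial_\omega^2f_0$. The remaining averages follow from
eqs.~(\ref{j0}) and (\ref{double}). At each order $F_i^2$ is a polynomial in $t$, and
$t^k$ integrates to $g^{-k-1}/(k+1)$. For $\Phi=\sum_k\beta^{2k}\Phi_k(x)$ this gives
\begin{align}
\Phi_0&=1+12x^2+12x^3+4x^4,\nonumber\\
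9\,\Phi_1&=3+18x-41x^2+96x^3+296x^4+240x^5+72x^6,\nonumber\\
1350\,\Phi_2&=195+1260x+2170x^2-6620x^3-566x^4+40872x^5\nonumber\\
&\quad+75600x^6+54768x^7+15696x^8,\nonumber\\
18900\,\Phi_3&=1335+9360x+20570x^2+12380x^3-70704x^4-83560x^5+222316x^6\nonumber\\
&\quad+1002752x^7+1483008x^8+1006848x^9+281280x^{10}.\label{Phik}
\end{align}
The separate contributions to $\Phi_3$ are listed in Table~\ref{parts}. The values
$\Phi_3(0)=89/1260$ and $\Phi_3(1)=259039/1260$ agree with the expansions of
eqs.~(\ref{end0}) and (\ref{end1}).

\begin{table}[t]
\centering
\begin{tabular}{c|rrr}
 &$F_1^2$&$F_2^2+F_3^2+F_6^2$&$F_4^2+F_5^2$\\\hline
$1$&445&890&0\\
$x$&3120&6240&0\\
$x^2$&7008&19994&$-6432$\\
$x^3$&2954&35348&$-25922$\\
$x^4$&$-25046$&30032&$-75690$\\
$x^5$&$-31752$&45904&$-97712$\\
$x^6$&58948&57576&105792\\
$x^7$&306432&45344&650976\\
$x^8$&477920&18752&986336\\
$x^9$&335616&0&671232\\
$x^{10}$&93760&0&187520
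\end{tabular}
\caption{Contributions to the coefficients of $18900\,\Phi_3$.}\label{parts}
\end{table}

At fixed $m_c$ the factor $\Phi/E^3$ in eq.~(\ref{main}) becomes
\begin{multline}\label{vser}
\frac1{m_c^3}\Big[\Phi_0+v^2\big(\Phi_1-\tfrac32\Phi_0\big)
+v^4\big(\Phi_2-\tfrac52\Phi_1+\tfrac{15}8\Phi_0\big)\\
+v^6\big(\Phi_3-\tfrac72\Phi_2+\tfrac{35}8\Phi_1-\tfrac{35}{16}\Phi_0\big)+\dots\Big].
\end{multline}
The first two terms are those of refs.~\cite{LO,Sang}. The coefficient of $v^4$ in the
bracket, multiplied by $5400(2-z)^8$, is
\begin{multline*}
1639680-9369600z+33583360z^2-64604800z^3+62900576z^4\\
-32193088z^5+9419408z^6-1472296z^7+97885z^8 .
\end{multline*}
All nine coefficients, and the normalization, coincide with eq.~(47) of
ref.~\cite{Cui}, which was obtained by differentiating the covariant amplitude. The
$v^6$ term is new.

Let us turn to $e^+e^-$ annihilation. As $s\to\infty$ the cross section tends to
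$2\sigma_{c\bar c}\mathcal P$, where $\mathcal P=\int_0^1D_c^\psi\,dz$. The uniform
convergence allows termwise integration, with
\[
\int_0^1dz\,\frac{z(1-z)^2}{(2-z)^2}\,x^k
=k+\frac52+\frac1{k+1}-(2k^2+6k+5)\int_0^1\frac{x^k\,dx}{1+x}.
\]
The result is
\begin{equation}\label{prob}
\mathcal P=\frac{8\alpha_s^2|R|^2}{27\pi E^3}\Big(\frac{1189}{30}-57\ln2\Big)
\big[1+0.8782\beta^2+0.6965\beta^4+0.5521\beta^6+\dots\big].
\end{equation}

Numbers for a physical meson require its matrix elements. I use the relation
$\av{\bq^{2k}}_\psi=\av{\bq^2}_\psi^k$, which holds in spin-independent potential models
and has corrections of relative order $v^2$~\cite{BKL}. It amounts to evaluating
eq.~(\ref{main}) at a single value of $\beta$. This approximation enters the numerical
values below, but not the short-distance coefficients. I take $m_c=1.4$~GeV and set
$2E$ equal to the meson mass. For $J/\psi$ this gives $\beta^2=0.183$ and $v^2=0.223$,
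and for $\psi'$ it gives $\beta^2=0.423$ and $v^2=0.733$.

The four terms in the square bracket of eq.~(\ref{prob}) add up to $1.187$ for $J/\psi$
and $1.54$ for $\psi'$. A geometric continuation suggests remainders of $0.05\%$ and
$1.4\%$; these are estimates, not bounds. With $\alpha_s=0.26$ and
$|R|^2=0.922$~GeV$^3$~\cite{BCKLY},
\begin{equation}
\mathcal P_{J/\psi}\simeq2.3\times10^{-4},\qquad
\sigma(J/\psi\,c\bar c)/\sigma_{c\bar c}\to4.7\times10^{-4}.
\end{equation}
Equation~(\ref{qgsm}) gives $\mathcal P=8.3\times10^{-4}$, which is $3.6$ times larger.
Quark motion raises $\mathcal P$ by 19\% at fixed meson mass and lowers it by 12\% at
fixed quark mass. It therefore does not account for the QGSM normalization.

At finite energy no separate threshold factor is needed, because eq.~(\ref{key})
applies to the complete amplitude. Let $\bar p$ be the momentum of the open antiquark,
$\bar l=\bar p+P/2+q$, $K=p+\bar p$ and $S(k)=(\slashed k+m)/(k^2-m^2)$. For a virtual
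photon of polarization $\varepsilon$, the four colour-singlet diagrams give
\begin{multline}\label{J}
J=\frac{\bar u(p)}{\sqrt2}\Big\langle
\frac{\gamma^\nu\Pi\gamma_\nu S(P+p)\slashed\varepsilon
+\gamma^\nu\Pi\slashed\varepsilon\,S(-l-\bar p)\gamma_\nu}{l^2}\\
+\frac{\slashed\varepsilon\,S(-P-\bar p)\gamma^\nu\Pi\gamma_\nu
+\gamma^\nu S(\bar l+p)\slashed\varepsilon\,\Pi\gamma_\nu}{\bar l^{\,2}}
\Big\rangle v(\bar p),
\end{multline}
\begin{equation}\label{sigma}
\sigma=\frac{4\alpha^2e_c^2\alpha_s^2|R|^2}{27Es^3}\int dK^2\,d(P+p)^2\,\sum|J|^2 .
\end{equation}
Here $e_c=2/3$, the sum runs over all spins and polarizations, and the integral covers
the Dalitz region for masses $2E,m_c,m_c$. The kinematic corrections stressed in
ref.~\cite{Jiang} are thus included exactly.

Since $l^2=2p\cdot l$, the only quark denominators that depend on $\bq$ are
\[
(l+\bar p)^2-m^2=2K\cdot l,\qquad (\bar l+p)^2-m^2=2K\cdot\bar l .
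\]
The numerators are polynomials in $\bq$, and they reduce as in eq.~(\ref{double}). To
see this, split $\bq$ into parts in and normal to the plane of $\mathbf p$ and
$\bar{\mathbf p}$. Odd powers of the normal part average to zero, and its square is
fixed by $\bq^2=\beta^2$. The two components in the plane are linear functions of $A$
and $K\cdot l$. Each term in the first line of eq.~(\ref{J}) is then either a multiple
of eq.~(\ref{key}), or a polynomial divided by at most one linear factor. The second
line follows from $p\leftrightarrow\bar p$, $\bq\to-\bq$, and collinear configurations
follow by continuity.

Because $K\cdot p=K\cdot\bar p=K^2/2$, the two lines share the logarithms that involve
$K$. To all orders in $v$, therefore, $J$ is a linear combination, with algebraic
coefficients, of 1 and the four functions
\begin{equation}\label{four}
\artanh\frac{\beta|\mathbf p|}{m^2+p_0},\quad
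\artanh\frac{\beta|\bar{\mathbf p}|}{m^2+\bar p_0},\quad
\artanh\frac{2\beta|\mathbf K|}{K^2+2K_0},\quad
\artanh\frac{\beta\beta_KK^2}{K^2+2m^2K_0},
\end{equation}
where $\beta_K=\sqrt{1-4m^2/K^2}$. At given $s$ the last two depend only on the energy
of the $J/\psi$.

At the upper end of the $J/\psi$ spectrum the result is fully explicit. There
$p=\bar p$, $K\cdot l=l^2$ and $\omega=8/(s+4\beta^2)$. Charge conjugation puts the open
pair in the ${}^1S_0$ state, so that
$v(\bar p)\bar u(p)\to\gamma_5(\slashed p+m)/\sqrt2$, and it makes the two lines of
eq.~(\ref{J}) equal. Only the two configurations with $\mathbf e$,
$\boldsymbol\varepsilon$ and $\mathbf p$ mutually orthogonal contribute. With these
vectors along the axes 1, 2 and 3, the traces give $|J|=4|\mathbf p|\omega^2\mathcal R$,
where
\[
2\mathcal R=\Big\langle\frac{1-Q_{11}-aq_3/r}{A}
+\frac{2m^2-1+(1+2m)Q_{11}+q_2^2-aq_3/r}{A^2}\Big\rangle .
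\]
We have $\av{A^{-2}}=1/m^2$ and $r\av{q_3A^{-2}}=f_0-a/m^2$. An integration by parts
gives $\av{q_1^2A^{-2}}=\av{q_2^2A^{-2}}=f_1$. Hence
\begin{equation}\label{R}
2\mathcal R=1+f_0+af_1+\frac{(2+4m+a)f_1-\beta^2f_0}{2(1+m)} .
\end{equation}
Now restore units and put $\lambda=[s-4(E+m_c)^2][s-4(E-m_c)^2]$. Near this end
$(P+p)^2$ covers an interval of length $\beta_K\sqrt\lambda$, and
$|\mathbf p|=\sqrt\lambda/(8E)$. Thus, as $K^2\to4m_c^2$,
\begin{equation}\label{edge}
\frac{d\sigma}{dK^2}\simeq\frac{8192}{27}\,\alpha^2e_c^2\alpha_s^2|R|^2\,
\frac{E\,\lambda^{3/2}\,\mathcal R^2}{s^3(s+4\bq^2)^4}\;\beta_K .
\end{equation}
For $J/\psi$ at $\sqrt s=10.6$~GeV one finds $\mathcal R=1.109$, and the coefficient of
$\beta_K$ is $1.20$ times its static value at the same $m_c$ and $R$.

The amplitude in this limit is that of $J/\psi\,\eta_c$ production~\cite{BLY} with a
static $\eta_c$, which provides a check. Equation~(\ref{R}) gives
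\[
\frac{\mathcal R\,s^2}{(s+4\bq^2)^2}=1+\Big(\frac12-\frac{20m_c^2}{3s}\Big)v^2+\dots,
\]
the known tree-level correction to that form factor~\cite{DFJ}. I have not integrated
eq.~(\ref{sigma}) over the whole Dalitz region, so I give no new value for the total
cross section at the Belle energy.

Consider finally hadronic collisions. At large transverse momentum eq.~(\ref{main}) is
the initial condition for the evolution of the charm fragmentation function. The
steeply falling charm spectrum favours large $z$, so the shape of the correction matters
as much as its integral. Table~\ref{ends} compares eqs.~(\ref{end0}) and (\ref{end1})
with the truncated series~(\ref{vser}). For $J/\psi$ the order $v^4$ is accurate to
better than 2\% at both ends. For $\psi'$ at small $z$ it is 52\% too high, and the
order $v^6$ is 37\% too low, so the summation is needed there.

\begin{table}[t]
\centering
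\begin{tabular}{ll|ccc}
&&through $v^4$&through $v^6$&all orders\\\hline
$J/\psi$&$z\to0$&0.799&0.786&0.788\\
&$z\to1$&1.251&1.250&1.250\\
$\psi'$&$z\to0$&0.782&0.324&0.514\\
&$z\to1$&1.825&1.815&1.819
\end{tabular}
\caption{Ratio of $D_c^\psi$ to its static limit at fixed $m_c$ and $R$.}\label{ends}
\end{table}

Ref.~\cite{Kaidalov} considered the possibility that a charm quark fragments into
$\psi'$ as often as into $J/\psi$. Their ratio can be fixed by the leptonic widths. The
vector part of eq.~(\ref{Pi}) has $\av{\mathbf V}=\mathbf e\,(2+m)/3$, so in the same
approximation $\Gamma_{ee}\propto|R|^2(2+m)^2/E^2$. For widths of $5.53$ and
$2.33$~keV~\cite{PDG} and a common $\alpha_s$,
\begin{equation}
\frac{\mathcal P_{\psi'}}{\mathcal P_{J/\psi}}\simeq0.51,\qquad
\frac{D_c^{\psi'}}{D_c^{J/\psi}}\to0.43\quad(z\to0),\qquad
\frac{D_c^{\psi'}}{D_c^{J/\psi}}\to0.96\quad(z\to1).
\end{equation}
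The two functions are nearly equal at the hard end of the spectrum, although the
probabilities differ by a factor of two. The $\psi'$ lies close to the open charm
threshold, where the omitted operators may be important, so these ratios are less
secure than the $J/\psi$ results.

To summarize, the colour-singlet $S$-wave corrections due to quark motion have been
summed to all orders in $v$ at order $\alpha_s^2$. The fragmentation function is
eq.~(\ref{main}), its velocity expansion is proved to converge, and its $v^6$ term is
given by eqs.~(\ref{Phik}) and (\ref{vser}). The same identity reduces the amplitude of
$e^+e^-\to J/\psi\,c\bar c$ at any energy to four logarithms and gives the end of the
spectrum in closed form. For $J/\psi$ the corrections evaluated here are at most about
25\%, much smaller than the radiative corrections to the cross
section~\cite{NLO,NNLO}. For $\psi'$ they change the shape of the fragmentation function
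substantially.

\end{document}
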